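\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{MAINtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[An exact screw dynamo and the fast dynamo problem]{An exact screw dynamo and the fast dynamo problem on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

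\begin{abstract}
We give a short proof of the theorem of Coti Zelati, Sorella and Villringer that a bounded, Lipschitz, steady incompressible flow on $\RR^3$ can amplify finite-energy magnetic fields at an exponential rate independent of the diffusivity. The building block is a smooth screw flow, supported in a cylinder, which has an exact magnetic mode with growth rate one. We find it by prescribing the mode and solving for the flow. This takes two inversions of $2-\Delta$, a square root and one integration. Copies of the flow at a dense set of scales, placed further and further apart, force the solution operator to have norm at least $\e^t$ for every diffusivity in $(0,1]$. A choice of signs then produces a single solution that grows at all times. The proof uses no perturbation theory of eigenvalues, no Bloch decomposition and no special functions.
\end{abstract}

\maketitle

\tableofcontents

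\section{The fast dynamo problem on the whole space}\label{sec:intro}

A conducting fluid can strengthen a magnetic field by stretching its field lines, while Ohmic diffusion weakens it. As long as the field is too small to act back on the fluid, this competition is described by the \emph{kinematic dynamo equation}
\begin{equation}\label{KDE}\tag{KDE}
\begin{cases}
\partial_t B^\eps=\nabla\times(u\times B^\eps)+\eps\Delta B^\eps,\\
\nabla\cdot B^\eps=0,\\
B^\eps|_{t=0}=B^\eps_{\ini},
\end{cases}
\qquad (t,x)\in(0,\infty)\times\RR^3 .
\end{equation}
The unknown is the magnetic field $B^\eps$. The steady incompressible velocity $u$ and the diffusivity $\eps>0$ are prescribed. One calls $u$ a \emph{fast dynamo} if, for all small $\eps$, some solution grows exponentially in $L^2$ at a rate bounded below independently of $\eps$. The search for such flows goes back to Zeldovich and Sakharov, see \cite[Chapter V]{AK98} and \cite[Problem 1994-28]{Arnold04}. The first bounded Lipschitz example on $\RR^3$ is due to Coti Zelati, Sorella and Villringer \cite[Theorem 1]{CZSV25}. We give an elementary proof of their theorem, in the following form.

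\begin{MAINtheorem}\label{thm:main}
There is a time-independent, divergence-free $u\in W^{1,\infty}(\RR^3;\RR^3)$ for which the following holds. Given $\gamma\in(0,1)$ and $\eps\in(0,1]$, one can find a divergence-free $B^\eps_{\ini}\in L^2(\RR^3;\RR^3)\setminus\{0\}$ such that the solution of \eqref{KDE} lies in $L^\infty_{loc}([0,\infty);L^2)\cap L^2_{loc}([0,\infty);\dot H^1)$ and obeys
\begin{equation}\label{eq:growth}
\|B^\eps(t)\|_{L^2(\RR^3)}\geq \e^{\gamma t}\|B^\eps_{\ini}\|_{L^2(\RR^3)},\qquad \forall t\geq0 .
\end{equation}
\end{MAINtheorem}

The choice $\gamma=1/2$ gives the full statement of \cite[Theorem 1]{CZSV25}, with the prefactor $c_0$ appearing there equal to $1$. Our velocity field is assembled from \emph{screw flows}. These have the form
\begin{equation}\label{eq:screw}
U(x)=\big(-\Omega(r)x_2,\ \Omega(r)x_1,\ W(r)\big),\qquad r=\sqrt{x_1^2+x_2^2},
\end{equation}
with real profiles $\Omega$ and $W$, and they are automatically divergence-free. The main new ingredient is a smooth screw flow whose growing mode can be written down exactly.

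\subsection{Fast dynamos, rescaling and screw flows}
Equation \eqref{KDE} has a scaling symmetry that changes the diffusivity but preserves both the growth rate and the Lipschitz constant of the flow. The idea of building a fast dynamo from separated, rescaled copies of one ordinary dynamo is due to \cite{CZSV25}, and we keep it. In that paper the ordinary dynamo comes from the alpha-effect of Roberts \cite{Roberts70}, made rigorous by splitting a triple eigenvalue. The unstable mode is then continued in the wave number and the diffusivity through Riesz projections, and superposed by a Bloch-type theorem. Weighted energy estimates finally localize it to a doubly indexed family of balls.

The harder problem on $\TT^3$ has since been solved. Time-periodic and random examples appear in \cite{CZSV26a} and \cite{Rowan26}. Niebel \cite{Niebel26} found a steady Lipschitz example, and smooth steady examples were constructed in \cite{CZSV26b} by means of anisotropic spaces of distributions. We do not recover these results. The closest of them to the present paper is \cite{Niebel26}, which already uses rescaled smooth screw flows with compact cross-section. There the growing mode is obtained for the discontinuous flow of Ponomarenko \cite{Ponomarenko73} from asymptotics of Bessel functions. It is carried over to a smooth flow by Fredholm and perturbation theory, and the scales are joined by gluing resolvents.

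Smooth screw dynamos were studied asymptotically in \cite{Gilbert88,RSS88}. Navarro-Fern\'andez and Villringer \cite{NFV25} proved instability for a large class of profiles, including compactly supported ones, by matching approximate Green's functions. The existence of a smooth screw dynamo is therefore known. What we add is a construction that takes about a page, and none of the results above enters our proofs.

\subsection{The screw dynamo as an inverse problem}
In a screw flow, differential rotation turns radial field into azimuthal field, and diffusion in the curved geometry turns some of it back. For a given flow this leads to a non-self-adjoint eigenvalue problem. Since we need only one flow, we treat $\Omega$ and $W$ as unknowns instead. This point of view goes back to the exact steady helical dynamo of Lortz \cite{Lortz68}, see also \cite{CM84}.

Set the diffusivity, the growth rate and the azimuthal and axial wave numbers equal to $1$. Eliminating the azimuthal field leaves one complex equation for the profile $f$ of the radial field:
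\begin{equation}\label{eq:fourth}
(2+iq-\Delta_6)(2+iq-\Delta_2)f=-2i\,\frac{\Omega'}{r}f,\qquad q=\Omega+W .
\end{equation}
Here $\Delta_d$ is the radial Laplacian in dimension $d$. If $f$ is \emph{real}, the real part of \eqref{eq:fourth} is just
\[
(2-\Delta_6)(2-\Delta_2)f=q^2f .
\]
It contains neither $\Omega'$ nor any derivative of $q$. Both operators on the left have positive inverses, so we may prescribe $q^2f\geq0$, compute $f>0$, and read off $q$. The imaginary part of \eqref{eq:fourth} is then a formula for $\Omega'$. To our knowledge, this observation is new.

\subsection{Notation}
We write $x=(y,x_3)$ with $y=(x_1,x_2)$ and $r=|y|$, and $e_1,e_2,e_3$ for the standard basis. For $a\in\CC^2$ we put $a^\perp=(-a_2,a_1)$. Dot products are bilinear. A radial function is identified with its profile, and $\Delta_d=\partial_r^2+\frac{d-1}{r}\partial_r$. The space of real, divergence-free fields in $L^2(\RR^3)$ is $L^2_\sigma$, and $\|\cdot\|$ denotes its norm or the corresponding operator norm. We set
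\[
\cL^u_\eps B=\nabla\times(u\times B)+\eps\Delta B,
\]
and recall that $\nabla\times(u\times B)=(B\cdot\nabla)u-(u\cdot\nabla)B$ when $u$ and $B$ are divergence-free.

\subsection{Strategy of the proof}
The argument has three parts.

\medskip

\emph{The exact mode.} In Section \ref{sec:mode} we carry out the computation just described. It gives a screw flow $U$, supported in a cylinder, and a nonzero field $H$ with $\cL^U_1H=H$.

\medskip

\emph{Approximate eigenfunctions suffice.} In Section \ref{sec:semigroup} we show that \eqref{eq:growth} follows as soon as $1$ is an approximate eigenvalue of $\cL^u_\eps$. This hypothesis is qualitative and concerns one $\eps$ at a time, so no estimate has to be uniform in $\eps$. Results of this kind are well known in operator theory, see \cite{MV09,vN96}. Our proof borrows the choice of signs from Sokal's proof of the uniform boundedness theorem \cite{Sokal11}.

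\medskip

\emph{A dense set of scales.} In Section \ref{sec:gluing} we place one copy of $U$ for each rational diffusivity in $(0,1)$, with gaps tending to infinity. For every $\eps\in(0,1]$, the copy adapted to $\eps$ is then a limit of translates of $u$, and its approximate eigenfunctions pass to $u$. This is the usual Weyl sequence argument for limits at infinity, familiar from Schr\"odinger operators \cite{LS06}.

\section{Modal form and an exact growing mode}\label{sec:mode}

The purpose of this section is to construct the building block.

\begin{MAINtheorem}\label{thm:mode}
There exist a smooth screw flow $U$, supported in $\{r\leq1\}$, and a Schwartz function $G:\RR^2\to\CC^3$ such that $H(x)=\Re\big(\e^{ix_3}G(y)\big)$ satisfies
\[
\cL^U_1H=H,\qquad \nabla\cdot H=0,\qquad H(0)\neq0 .
\]
\end{MAINtheorem}

In Subsection \ref{sub:modal} we reduce the eigenvalue equation to two radial equations, and in Subsection \ref{sub:solve} we solve them.

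\subsection{Modal form}\label{sub:modal}
We expand the horizontal field along the two polynomial vector fields
\[
v=(1,i),\qquad w=\tfrac i2(x_1+ix_2)\,y^\perp=\tfrac i2\big(-x_1x_2-ix_2^2,\ x_1^2+ix_1x_2\big),
\]
which makes smoothness on the axis automatic. By inspection,
\begin{gather}
\Delta w=v,\qquad (y\cdot\nabla)w=2w,\label{eq:vw1}\\
(y^\perp\cdot\nabla)v-v^\perp=iv,\qquad (y^\perp\cdot\nabla)w-w^\perp=iw,\qquad (y\cdot v)\,y^\perp=-2iw,\qquad y\cdot w=0.\label{eq:vw2}
\end{gather}

\begin{lemma}\label{lem:modal}
Let $\Omega,q,f,g$ be smooth radial functions on $\RR^2$, with $\Omega$ and $q$ real, such that for $r>0$
\begin{equation}\label{eq:radial}
(2+iq-\Delta_2)f=g,\qquad (2+iq-\Delta_6)g=-2i\,\frac{\Omega'}{r}f .
\end{equation}
Let $U$ be the screw flow \eqref{eq:screw} with $W=q-\Omega$, and set
\[
b=fv+gw,\qquad Z(x)=\e^{ix_3}\big(b(y),\ i\,\nabla\cdot b(y)\big).
\]
Then $\nabla\cdot Z=0$ and $\cL^U_1Z=Z$.
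\end{lemma}

\begin{proof}
We have $\nabla\cdot Z=\e^{ix_3}(\nabla\cdot b+i^2\,\nabla\cdot b)=0$. Put $E=Z-\cL^U_1Z$. Since $U=(\Omega y^\perp,W)$ does not depend on $x_3$, the horizontal part of $E$ is $\e^{ix_3}$ times
\begin{equation}\label{eq:residual}
(2+iW)b-\Delta b+(\Omega y^\perp\cdot\nabla)b-(b\cdot\nabla)(\Omega y^\perp).
\end{equation}
The product rule and \eqref{eq:vw1} give
\[
\Delta b=(\Delta_2f)v+(\Delta_2g)w+\frac{2g'}{r}(y\cdot\nabla)w+g\Delta w=(\Delta_2f+g)v+(\Delta_6g)w .
\]
As $y^\perp\cdot\nabla$ annihilates radial functions, \eqref{eq:vw2} gives
\[
(\Omega y^\perp\cdot\nabla)b-(b\cdot\nabla)(\Omega y^\perp)
=\Omega\big[(y^\perp\cdot\nabla)b-b^\perp\big]-\frac{\Omega'}{r}(y\cdot b)\,y^\perp
=i\Omega b+2i\,\frac{\Omega'}{r}f\,w .
\]
Hence \eqref{eq:residual} equals
\[
\big[(2+iq-\Delta_2)f-g\big]v+\Big[(2+iq-\Delta_6)g+2i\,\frac{\Omega'}{r}f\Big]w,
\]
which vanishes by \eqref{eq:radial}. Thus $E_1=E_2=0$ for $r>0$, and everywhere by continuity. Finally, $E$ is divergence-free and depends on $x_3$ only through the factor $\e^{ix_3}$. Therefore $0=\partial_3E_3=iE_3$.
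\end{proof}

\subsection{Proof of Theorem \ref{thm:mode}}\label{sub:solve}
We use two properties of the operator
\[
(2-\Delta)^{-1}=\int_0^\infty\e^{-2s}\e^{s\Delta}\,\dd s\qquad\text{on }\RR^d .
\]
It preserves radial Schwartz functions, because its symbol is $(2+|\xi|^2)^{-1}$. It maps nonnegative, nonzero Schwartz functions to everywhere positive ones, because the heat kernel is positive.

\begin{proof}[Proof of Theorem \ref{thm:mode}]
Fix any real, nonzero $\eta\in C^\infty_c((0,1))$. Inverting first on $\RR^6$ and then on $\RR^2$, define the radial profiles
\begin{equation}\label{eq:hf}
h=(2-\Delta_6)^{-1}\eta^2,\qquad f=(2-\Delta_2)^{-1}h .
\end{equation}
The function $h$ is positive and Schwartz on $\RR^6$. Restricting it to a plane through the origin shows that the same is true on $\RR^2$. Hence $f$ is also a positive Schwartz function on $\RR^2$, and we may set
\begin{equation}\label{eq:qOmega}
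q=\frac{\eta}{\sqrt f},\qquad g=h+iqf,\qquad
\Omega(r)=\int_r^\infty\frac{s}{2f(s)}\big[qh+(2-\Delta_6)(qf)\big](s)\,\dd s .
\end{equation}
Both $q$ and the integrand are real and belong to $C^\infty_c((0,1))$. So $q$ and $\Omega$ are constant near $r=0$ and vanish for $r\geq1$. The screw flow $U$ with $W=q-\Omega$ is therefore smooth and supported in $\{r\leq1\}$, and $g$ is a Schwartz function on $\RR^2$.

We check \eqref{eq:radial}. By \eqref{eq:hf}, we have $(2+iq-\Delta_2)f=h+iqf=g$. Next,
\[
(2+iq-\Delta_6)g=\big[(2-\Delta_6)h-q^2f\big]+i\big[qh+(2-\Delta_6)(qf)\big].
\]
The first bracket is $\eta^2-\eta^2=0$, and the second is $-2\Omega'f/r$ by \eqref{eq:qOmega}.

Lemma \ref{lem:modal} now provides a divergence-free field $Z=\e^{ix_3}G(y)$, with $G$ Schwartz, such that $\cL^U_1Z=Z$. Since $\cL^U_1$ has real coefficients, $H=\Re Z$ solves the same equations. Its first component at the origin is $f(0)>0$.
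\end{proof}

\section{Properties of the kinematic dynamo semigroup}\label{sec:semigroup}

In this section $\eps>0$ and a divergence-free $u\in W^{1,\infty}(\RR^3;\RR^3)$ are fixed but arbitrary. We write $\cL=\cL^u_\eps$ and $K=\|\nabla u\|_{L^\infty}$.

\subsection{Well-posedness and the energy estimate}
We recall a textbook fact \cite[Theorem III.2.10]{EN00}. Let $T$ generate an analytic semigroup on a Banach space, and let $P$ be a linear operator on $D(T)$. If for every $\delta>0$ there is $C_\delta$ with $\|PB\|\leq\delta\|TB\|+C_\delta\|B\|$ on $D(T)$, then $T+P$, with domain $D(T)$, also generates an analytic semigroup.

\begin{lemma}\label{lem:wellposed}
The operator $\cL$, with domain $H^2\cap L^2_\sigma$, generates a strongly continuous semigroup $S(t)$ on $L^2_\sigma$, and $\|S(t)\|\leq\e^{Kt}$. For $B_{\ini}\in L^2_\sigma$, the field $B(t)=S(t)B_{\ini}$ is the unique solution of \eqref{KDE} in $L^\infty_{loc}([0,\infty);L^2)\cap L^2_{loc}([0,\infty);\dot H^1)$.
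\end{lemma}

\begin{proof}
Take $T=\eps\Delta$ and $PB=\nabla\times(u\times B)$ on the complexification of $L^2_\sigma$. The field $PB$ is divergence-free and $\|PB\|\leq C\|B\|_{H^1}$, so the fact above applies by interpolation. The semigroup preserves real fields because $\cL$ has real coefficients. For $t>0$ we have $B(t)\in H^2$ and
\[
\frac12\frac{\dd}{\dd t}\|B\|^2+\eps\|\nabla B\|_{L^2}^2=\int_{\RR^3}(B\cdot\nabla)u\cdot B\,\dd x\leq K\|B\|^2 .
\]
Gr\"onwall's lemma gives the bound on $S(t)$ and the stated regularity. Any solution in this class has $\partial_tB\in L^2_{loc}([0,\infty);H^{-1})$, so it satisfies the same identity, and uniqueness follows.
\end{proof}

\subsection{From approximate eigenfunctions to a growing solution}
The next lemma supplies the initial datum.

\begin{lemma}\label{lem:orbit}
Suppose that
\begin{equation}\label{eq:approx}
\inf\big\{\|(\cL-1)F\|\,:\,F\in H^2\cap L^2_\sigma,\ \|F\|=1\big\}=0 .
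\end{equation}
Then for each $\gamma\in(0,1)$ there is $B_{\ini}\in L^2_\sigma\setminus\{0\}$ with $\|S(t)B_{\ini}\|\geq\e^{\gamma t}\|B_{\ini}\|$ for all $t\geq0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The operator norm.} For $F\in H^2\cap L^2_\sigma$, differentiating $s\mapsto\e^{t-s}S(s)F$ yields
\[
\|S(t)F-\e^tF\|=\bigg\|\int_0^t\e^{t-s}S(s)(\cL-1)F\,\dd s\bigg\|\leq t\,\e^{(K+1)t}\|(\cL-1)F\| .
\]
By \eqref{eq:approx}, it follows that $\|S(t)\|\geq\e^t$ for every $t\geq0$.

\medskip

\emph{Step 2: A choice of signs.} Define $\tau>0$ by $\e^{(1-\gamma)\tau}=8$. For $n\geq1$, let $S_n=S(n\tau)$ and pick a unit vector $F_n\in L^2_\sigma$ with $\|S_nF_n\|\geq\frac23\|S_n\|$. Starting from $X_0=0$, set $X_n=X_{n-1}\pm4^{-n}F_n$, with the sign chosen so that
\[
\|S_nX_n\|\geq4^{-n}\|S_nF_n\| .
\]
Such a sign exists because $\|a+b\|+\|a-b\|\geq2\|b\|$. The sequence $X_n$ converges to some $X\in L^2_\sigma$, and $\|X-X_n\|\leq\frac13\,4^{-n}$. Consequently,
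\[
\|S_nX\|\geq\Big(\frac23-\frac13\Big)4^{-n}\|S_n\|\geq\frac13\,4^{-n}\e^{n\tau}=\frac{2^n}{3}\,\e^{\gamma n\tau}.
\]

\medskip

\emph{Step 3: All times.} Let $m(t)=\e^{-\gamma t}\|S(t)X\|$. If $t\in[(n-1)\tau,n\tau]$, then $\|S_nX\|\leq\e^{K\tau}\|S(t)X\|$, so $m(t)\geq\frac13\e^{-K\tau}2^n$. Thus $m$ is continuous, positive and tends to infinity. It attains its minimum over $[0,\infty)$ at some $t_0$. The field $B_{\ini}=S(t_0)X$ is nonzero, and $m(t_0+t)\geq m(t_0)$ is the required inequality.
\end{proof}

\section{Construction of the velocity field and proof of Theorem \ref{thm:main}}\label{sec:gluing}

Let $U$ and $H$ be given by Theorem \ref{thm:mode}. As in \cite{CZSV25}, we rescale them by
\[
U_\eps(x)=\sqrt\eps\,U\Big(\frac{x}{\sqrt\eps}\Big),\qquad H_\eps(x)=H\Big(\frac{x}{\sqrt\eps}\Big),\qquad \eps\in(0,1].
\]
The chain rule shows that
\begin{equation}\label{eq:scaled}
\cL^{U_\eps}_\eps H_\eps=H_\eps,\qquad \nabla\cdot H_\eps=0 .
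\end{equation}
Let $(\eps_n)_{n\geq1}$ be an enumeration of $\QQ\cap(0,1)$, and define
\begin{equation}\label{eq:u}
u(x)=\sum_{n=1}^\infty U_{\eps_n}(x-p_n),\qquad p_n=4^ne_1 .
\end{equation}
The summands are supported in a locally finite family of disjoint cylinders of radius $1$. Hence $u$ is smooth and divergence-free, with $\|u\|_{L^\infty}\leq\|U\|_{L^\infty}$ and $\|\nabla u\|_{L^\infty}=\|\nabla U\|_{L^\infty}$.

\subsection{Main proposition and proof of Theorem \ref{thm:main}}
Only one further property of $u$ is needed.

\begin{proposition}\label{prop:main}
Let $u$ be given by \eqref{eq:u}. For every $\eps\in(0,1]$, the operator $\cL=\cL^u_\eps$ satisfies \eqref{eq:approx}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The field \eqref{eq:u} is divergence-free, belongs to $W^{1,\infty}(\RR^3;\RR^3)$, and does not depend on $t$, $\eps$ or $\gamma$. Fix $\gamma\in(0,1)$ and $\eps\in(0,1]$. Proposition \ref{prop:main} and Lemma \ref{lem:orbit} give a nonzero $B^\eps_{\ini}\in L^2_\sigma$ for which \eqref{eq:growth} holds. The solution lies in the stated class by Lemma \ref{lem:wellposed}.
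\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
We first cut off $H_\eps$ along its axis, and then move it to distant cylinders of nearly the right size.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $\eps\in(0,1]$. All constants below may depend on $\eps$.

\medskip

\emph{Step 1: Cutting off.} By \eqref{eq:scaled}, we have $H_\eps=\nabla\times A$ with $A=U_\eps\times H_\eps-\eps\nabla\times H_\eps$. Take a real $\chi\in C^\infty_c(\RR)$ with $\chi=1$ on $[-1,1]$, and for $R\geq1$ set
\[
F_R=\nabla\times\big(\chi(x_3/R)A\big)=\chi(x_3/R)H_\eps+R^{-1}\chi'(x_3/R)\,e_3\times A .
\]
This is a real, divergence-free Schwartz field on $\RR^3$. It agrees with $H_\eps$ on $\{|x_3|<1\}$, and $H_\eps(0)\neq0$. Hence $\|F_R\|\geq c>0$, with $c$ independent of $R$.

Expand $(\cL^{U_\eps}_\eps-1)F_R$ by the product rule. The terms in which $\chi$ is not differentiated cancel by \eqref{eq:scaled}, which leaves
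\[
(\cL^{U_\eps}_\eps-1)F_R=\sum_{j=1}^3R^{-j}\chi^{(j)}(x_3/R)\,\Re\big(\e^{ix_3/\sqrt\eps}\,G_j(y)\big)
\]
for some Schwartz functions $G_j:\RR^2\to\CC^3$ independent of $R$. Since $\|\chi^{(j)}(\cdot/R)\|_{L^2(\RR)}=R^{1/2}\|\chi^{(j)}\|_{L^2(\RR)}$, we obtain
\begin{equation}\label{eq:weyl}
\|(\cL^{U_\eps}_\eps-1)F_R\|\leq CR^{-1/2}.
\end{equation}

\medskip

\emph{Step 2: Translating.} Choose a subsequence $n\to\infty$ along which $\eps_n\to\eps$, and put $d_n=u(\cdot+p_n)-U_\eps$. On $\{r<4^{n-1}\}$ we have $d_n=U_{\eps_n}-U_\eps$. Thus $d_n$ and $\nabla d_n$ tend to zero pointwise along the subsequence, and they are uniformly bounded. For fixed $R$, let $F_{R,n}=F_R(\cdot-p_n)$. Then
\[
\big[(\cL^u_\eps-1)F_{R,n}\big](\cdot+p_n)=(\cL^{U_\eps}_\eps-1)F_R+(F_R\cdot\nabla)d_n-(d_n\cdot\nabla)F_R .
\]
The last two terms tend to zero in $L^2$ by dominated convergence. Since $\|F_{R,n}\|=\|F_R\|\geq c$, estimate \eqref{eq:weyl} shows that the infimum in \eqref{eq:approx} is at most $Cc^{-1}R^{-1/2}$. Letting $R\to\infty$ finishes the proof.
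\end{proof}

\begin{remark}
The particles of \eqref{eq:u} move on helices and do not separate exponentially. This does not contradict Vishik's obstruction \cite{Vishik89}, which needs more regularity: the second derivatives of $u$ are unbounded. That Lipschitz fast dynamos need no exponential stretching was shown, on $\TT^3$, in \cite{Niebel26}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold04}
V.~I. Arnold, \emph{Arnold's problems}, Springer, Berlin; PHASIS, Moscow, 2004.

\bibitem{AK98}
V.~I. Arnold and B.~A. Khesin, \emph{Topological methods in hydrodynamics}, Applied Mathematical Sciences 125, Springer, New York, 1998.

\bibitem{CM84}
P. Chen and J.~L. Milovich, \emph{An explicit solution for static unbounded helical dynamos}, Geophys. Astrophys. Fluid Dyn. \textbf{30} (1984), 343--353.

\bibitem{CZSV25}
M. Coti Zelati, M. Sorella and D. Villringer, \emph{Alpha-unstable flows and the fast dynamo problem}, arXiv:2504.00855 (2025).

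\bibitem{CZSV26a}
M. Coti Zelati, M. Sorella and D. Villringer, \emph{A fast dynamo on the three-torus}, arXiv:2603.09861 (2026).

\bibitem{CZSV26b}
M. Coti Zelati, M. Sorella and D. Villringer, \emph{Smooth autonomous fast dynamo action on the three-torus}, arXiv:2609.04153 (2026).

\bibitem{EN00}
K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Graduate Texts in Mathematics 194, Springer, New York, 2000.

\bibitem{Gilbert88}
A.~D. Gilbert, \emph{Fast dynamo action in the Ponomarenko dynamo}, Geophys. Astrophys. Fluid Dyn. \textbf{44} (1988), 241--258.

\bibitem{LS06}
Y. Last and B. Simon, \emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. \textbf{98} (2006), 183--220.

\bibitem{Lortz68}
D. Lortz, \emph{Exact solutions of the hydromagnetic dynamo problem}, Plasma Phys. \textbf{10} (1968), 967--972.

\bibitem{MV09}
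V. M\"uller and J. Vr\v{s}ovsk\'y, \emph{Orbits of linear operators tending to infinity}, Rocky Mountain J. Math. \textbf{39} (2009), 219--230.

\bibitem{NFV25}
V. Navarro-Fern\'andez and D. Villringer, \emph{Spectral instability in the smooth Ponomarenko dynamo}, arXiv:2509.19201 (2025).

\bibitem{vN96}
J. van Neerven, \emph{The asymptotic behaviour of semigroups of linear operators}, Operator Theory: Advances and Applications 88, Birkh\"auser, Basel, 1996.

\bibitem{Niebel26}
L. Niebel, \emph{A fast dynamo with zero topological entropy}, arXiv:2608.02586 (2026).

\bibitem{Ponomarenko73}
Yu.~B. Ponomarenko, \emph{Theory of the hydromagnetic generator}, J. Appl. Mech. Tech. Phys. \textbf{14} (1973), 775--778.

\bibitem{Roberts70}
G.~O. Roberts, \emph{Spatially periodic dynamos}, Philos. Trans. Roy. Soc. London Ser. A \textbf{266} (1970), 535--558.

\bibitem{Rowan26}
K. Rowan, \emph{An AI-discovered smooth random fast dynamo on $\TT^3$}, arXiv:2608.20105 (2026).

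\bibitem{RSS88}
A. Ruzmaikin, D. Sokoloff and A. Shukurov, \emph{Hydromagnetic screw dynamo}, J. Fluid Mech. \textbf{197} (1988), 39--56.

\bibitem{Sokal11}
A.~D. Sokal, \emph{A really simple elementary proof of the uniform boundedness theorem}, Amer. Math. Monthly \textbf{118} (2011), 450--452.

\bibitem{Vishik89}
M.~M. Vishik, \emph{Magnetic field generation by the motion of a highly conducting fluid}, Geophys. Astrophys. Fluid Dyn. \textbf{48} (1989), 151--167.

\end{thebibliography}

\end{document}
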